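\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[On irreducibility of weak modules for cyclic orbifolds]{On irreducibility of weak modules for cyclic orbifold vertex algebras: a proof by one projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adamovi\'c, Lam, Pedi\'c and Yu on restricting an irreducible weak module $W$ of a vertex operator algebra $V$ to a cyclic orbifold $V^{\langle g\rangle}$. We write down a projection of $W$ onto an arbitrary $V^{\langle g\rangle}$--submodule, and observe that it is a sum of homomorphisms $W\to W\circ g^i$. Both parts of the theorem, including the inequivalence of the summands, are read off from this. No associative algebra, cyclic vector lemma or density theorem is needed.
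\end{abstract}

\maketitle

\section{Introduction}

A basic problem of quantum Galois theory is to describe how an irreducible module for a vertex operator algebra $V$ decomposes over the fixed points $V^G$ of a finite group of automorphisms. For ordinary modules it was studied by C.~Dong and G.~Mason \cite{DM} and by C.~Dong and G.~Yamskulna \cite{DY}, using Zhu's algebra. That tool does not apply to general weak modules, such as Whittaker modules. For cyclic $G$, the weak case was settled by D.~Adamovi\'c, C.~H.~Lam, V.~Pedi\'c and N.~Yu \cite{ALPY}. The purpose of this note is to simplify the proof of their theorem.

\subsection{Restriction to cyclic orbifolds}
For a weak $V$--module $W$ and an automorphism $h$ of $V$, let $W\circ h$ denote the space $W$ with vertex operators $Y_W(hv,z)$. We prove the following (Theorems \ref{thm:irr} and \ref{thm:red}).

\begin{main}[{\cite[Main Theorem 1]{ALPY}}]
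Let $V$ be a vertex operator algebra, $g$ an automorphism of finite order $p$, not necessarily prime, and $W$ an irreducible weak $V$--module.
\begin{itemize}
\item[(1)] If $W\circ g^i\ncong W$ for $0<i<p$, then $W$ is irreducible over $V^{\langle g\rangle}$.
\item[(2)] If $W\circ g\cong W$, then $W=W^0\oplus\dots\oplus W^{p-1}$ over $V^{\langle g\rangle}$, and the nonzero $W^j$ are irreducible and pairwise non-isomorphic. All $p$ summands are nonzero if $V$ is simple.
\end{itemize}
\end{main}

The possibility $W^j=0$ is not discussed in \cite{ALPY}, but it does occur for non-simple $V$ (Remark \ref{rem:zero}). We determine the number of nonzero summands for every $V$.

Here is the idea. Let $S\subset W$ be a $V^G$--submodule, and consider
\[
P:\ W\xrightarrow{\ \Delta\ }\bigoplus_{h\in G}W\circ h\xrightarrow{\ \pi\ }\bigoplus_{h\in G}W\circ h\xrightarrow{\ \Sigma\ }W,
\]
where $\Delta$ is the diagonal, $\pi$ is a $V$--linear projection onto the submodule generated by $\Delta(S)$, and $\Sigma$ takes the mean of the coordinates. Then $P$ projects $W$ onto $S$, and it is the sum of the matrix entries of $\pi$ divided by $|G|$. In case (1) the off-diagonal entries vanish, so $S$ is a $V$--submodule. In case (2) every entry is a multiple of a power of one operator $\Phi$, so $S$ is a sum of eigenspaces of $\Phi$.

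\subsection{Earlier proofs}
The proof in \cite{ALPY} has three separate steps. Part (1) rests on a cyclic vector lemma, obtained from the enveloping algebra of the Lie algebra $\mathfrak g(V)$ and the Chinese Remainder Theorem, together with a $\Z_p$--grading of $\bigoplus_i W\circ g^i$. Irreducibility in (2) has its own argument, and inequivalence comes from the Jordan--H\"older theorem in $W\oplus W$. The sequel \cite{ALPY2} extends (1) to all finite groups by combining the cyclic vector lemma with character theory. C.~Dong, L.~Ren and C.~Yang \cite{DRY} prove a duality of Schur--Weyl type for finite groups and simple vertex algebras of countable dimension, and K.~Tanabe \cite{T} extends it to arbitrary twisted modules. Their route passes through Jacobson's density theorem, a criterion for dual pairs and the algebras $\mathcal A_\alpha(G,\mathcal S)$ of \cite{DY}. For the Main Theorem, Proposition \ref{prop:proj} replaces all of these tools.

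Our ingredients have precedents. The direct sum and its diagonal come from \cite{ALPY}, and averaging of vectors of $V$ over $G$ is used in \cite{ALPY2,DRY}. Projecting onto a submodule of a direct sum is the device behind the usual proof of the density theorem \cite[Ch.~XVII, \S3]{Lang}. Arguments of Maschke type and Clifford theory for fixed subrings of associative rings are classical; see \cite{LP,P} and \cite[Appendix]{RR}. The use of a graph to prove inequivalence is adapted from \cite{DM,ALPY}. What we add is the observation that the single operator $\Sigma\pi\Delta$ gives the whole theorem.

\subsection{Whittaker modules}
In the last section we recover the other two main results of \cite{ALPY}, namely the criterion for Whittaker modules and its application to the Weyl vertex algebra.

\section{Preliminaries}

We work over $\C$. The conformal vector plays no role, so $V$ may be any vertex algebra unless we say otherwise. A \emph{weak $V$--module} is a vector space $W$ with a linear map $v\mapsto Y_W(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$, $v_n\in\End W$, such that $Y_W(\mathbf 1,z)=\Id$, $v_nw=0$ for $n\gg0$, and the Jacobi identity holds. In components, this identity reads
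\begin{multline}\label{eq:jacobi}
\sum_{i\ge0}(-1)^i\binom ri a_{m+r-i}b_{n+i}w\\
=\sum_{i\ge0}(-1)^{r+i}\binom ri b_{n+r-i}a_{m+i}w+\sum_{i\ge0}\binom mi(a_{r+i}b)_{m+n-i}w
\end{multline}
for $a,b\in V$, $w\in W$ and $m,n,r\in\Z$. From now on, ``module'' means weak module.

The two lemmas of this section are standard (see \cite[\S4.5]{LL} and \cite[\S4.1.2]{GW}). We prove them so that nothing is left to a citation.

\begin{lemma}\label{lem:span}
Let $W$ be a $V$--module.
\begin{itemize}
\item[(1)] For any $T\subset W$, the space $V.T=\Span\{v_nw\mid v\in V,\ n\in\Z,\ w\in T\}$ is a submodule containing $T$.
\item[(2)] For any $a\in V$, the space $\{w\in W\mid Y_W(a,z)w=0\}$ is a submodule.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $w=\mathbf 1_{-1}w$. Given $a,b\in V$ and $w\in T$, fix $m$ with $a_{m+i}w=0$ for all $i\ge0$. The right side of \eqref{eq:jacobi} then lies in $V.T$ for all $r,n$. The left side is $a_{m+r}b_nw$ plus a combination of vectors $a_kb_lw$ with $l>n$. Since $b_lw=0$ for $l\gg0$, downward induction on $n$ gives $a_kb_nw\in V.T$ for all $k,n$.

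(2) Let $Y_W(a,z)w=0$ and $b\in V$. Fix $r$ with $a_{r+i}b=0$ for all $i\ge0$. The right side of \eqref{eq:jacobi} is zero for all $m,n$, and the same induction gives $a_kb_nw=0$ for all $k,n$.
\end{proof}

Part (2) will be used only to count summands.

\begin{lemma}[Schur, Dixmier]\label{lem:schur}
If $V$ has countable dimension, as every vertex operator algebra does, and $W$ is an irreducible $V$--module, then $\End_VW=\C$.
\end{lemma}

\begin{proof}
Take $0\ne w\in W$. Then $W=V.\{w\}$ has countable dimension. If $f\in\End_VW$ is not a scalar, then each $f-c$ with $c\in\C$ is invertible, hence so is each nonzero polynomial in $f$. Clearing denominators shows that the uncountably many vectors $(f-c)^{-1}w$ are linearly independent, a contradiction.
\end{proof}

For an irreducible $V$--module $W$ and an automorphism $h$ of $V$, put
\[
E_h=\Hom_V(W,W\circ h)=\{f\in\End_\C W\mid fv_n=(hv)_nf\ \text{ for all } v\in V,\ n\in\Z\}.
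\]
Clearly $E_hE_k\subset E_{hk}$. Since $W\circ h$ is irreducible, every nonzero element of $E_h$ is an isomorphism $W\to W\circ h$.

\section{On projections onto submodules for the orbifold}

\begin{proposition}\label{prop:proj}
Let $G$ be a finite group of automorphisms of $V$, let $W$ be an irreducible $V$--module, and let $S\subset W$ be a $V^G$--submodule. Then $S$ is the image of a projection $P\in\sum_{h\in G}E_h$.
\end{proposition}

\begin{proof}
Let $\M=\bigoplus_{h\in G}W\circ h$, and define linear maps $\Delta:W\to\M$ and $\Sigma:\M\to W$ by
\[
\Delta(w)=(w,\dots,w),\qquad \Sigma\big((w_h)_{h\in G}\big)=\frac1{|G|}\sum_{h\in G}w_h .
\]
Then $\Sigma\Delta=\Id$, and for $v\in V$, $w\in W$,
\[
\Sigma\big(v_n\Delta(w)\big)=\bar v_nw,\qquad\text{where }\ \bar v=\frac1{|G|}\sum_{h\in G}hv\in V^G .
\]
So $\Sigma$ maps $N=V.\Delta(S)$ into $S$. By Lemma \ref{lem:span}(1), $N$ is a $V$--submodule of $\M$ containing $\Delta(S)$. As $\M$ is a finite direct sum of irreducible modules, $N$ has a complement: take a maximal sum of summands $W\circ h$ that meets $N$ trivially. Let $\pi$ be the resulting $V$--linear projection of $\M$ onto $N$, and set
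\[
P=\Sigma\pi\Delta .
\]
Then $P(W)\subset\Sigma(N)\subset S$, and $P(w)=\Sigma\Delta(w)=w$ for $w\in S$. Thus $P$ is a projection onto $S$.

Finally, $P=\frac1{|G|}\sum_{h,k\in G}\pi_{h,k}$, where $\pi_{h,k}:W\circ k\to W\circ h$ are the matrix entries of $\pi$. They are $V$--linear, which means that $\pi_{h,k}(kv)_n=(hv)_n\pi_{h,k}$ for all $v,n$. Hence $\pi_{h,k}\in E_{hk^{-1}}$.
\end{proof}

\section{Main result: irreducibility}

Part (1) of the Main Theorem is the case $G=\langle g\rangle$ of the next statement.

\begin{theorem}\label{thm:irr}
Let $G$ be a finite group of automorphisms of $V$, and let $W$ be an irreducible $V$--module with $W\circ h\ncong W$ for all $h\in G\setminus\{1\}$. Then $W$ is an irreducible $V^G$--module.
\end{theorem}

\begin{proof}
We have $E_h=0$ for $h\ne1$. By Proposition \ref{prop:proj}, every $V^G$--submodule of $W$ is the image of a $V$--endomorphism, so it is $0$ or $W$.
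\end{proof}

\section{Main result: complete reducibility}

Let $g$ be an automorphism of order $p$ and let $\zeta=e^{2\pi\sqrt{-1}/p}$. For $i\in\Z_p=\Z/p\Z$ write $V^i=\{v\in V\mid gv=\zeta^iv\}$, so that $V^0=V^{\langle g\rangle}$.

\begin{theorem}\label{thm:red}
Let $V$ have countable dimension, and let $W$ be an irreducible $V$--module with $W\circ g\cong W$. There is $\Phi\in E_g$ with $\Phi^p=\Id$, and the spaces $W^j=\ker(\Phi-\zeta^j)$ have the following properties.
\begin{itemize}
\item[(1)] $W=\bigoplus_{j\in\Z_p}W^j$, and $v_nW^j\subset W^{i+j}$ for $v\in V^i$, $n\in\Z$.
\item[(2)] Every $V^0$--submodule of $W$ is a sum of some of the $W^j$. The nonzero $W^j$ are irreducible, pairwise non-isomorphic $V^0$--modules.
\item[(3)] The number of nonzero $W^j$ is the least $d\ge1$ such that $Y_W(g^dv,z)=Y_W(v,z)$ for all $v\in V$. In particular, it equals $p$ if $V$ is simple.
\end{itemize}
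\end{theorem}

\begin{proof}
Choose $0\ne\Phi\in E_g$. By Lemma \ref{lem:schur}, $\Phi^p\in E_1$ is a nonzero scalar, and we rescale so that $\Phi^p=\Id$. Now (1) follows from $\Phi v_n=(gv)_n\Phi$.

(2) Since $\Phi^{p-i}E_{g^i}\subset E_1=\C$, we have $E_{g^i}=\C\Phi^i$ for $0\le i<p$. By Proposition \ref{prop:proj}, any $V^0$--submodule is the image of a polynomial in $\Phi$, hence is a sum of eigenspaces. In particular each nonzero $W^j$ is irreducible. If $\psi:W^i\to W^j$ is a $V^0$--homomorphism with $i\ne j$, then its graph $\{w+\psi(w)\mid w\in W^i\}$ is a $V^0$--submodule of $W$, so it too is a sum of eigenspaces. This forces $\psi=0$.

(3) Let $I$ be the set of $i$ such that $Y_W(a,z)\ne0$ for some $a\in V^i$, and let $H\subset\Z_p$ be the subgroup generated by $I$. The condition on $d$ says that $di=0$ for all $i\in I$, so the least such $d$ is $|H|$. Let $J=\{j\mid W^j\ne0\}$. By Lemma \ref{lem:span}(2), a nonzero $Y_W(a,z)$ annihilates no nonzero vector of $W$. Hence $I+J\subset J$, and $J$ is a union of cosets of $H$. The sum of the $W^j$ over one of these cosets is a nonzero $V$--submodule. So $J$ is a single coset, and $|J|=|H|$.

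By \eqref{eq:jacobi} with $m=0$, the kernel of $Y_W$ is a proper ideal of $V$. If $V$ is simple, this kernel is zero, and so $d=p$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}\label{rem:zero}
Zero summands do occur. Let $U$ be a simple vertex operator algebra and $V=U\otimes\C[\epsilon]/(\epsilon^2)$, with $\epsilon$ of weight $0$. Let $g$ fix $U$ and send $\epsilon$ to $-\epsilon$, and take $W=V/\epsilon V$. Then $p=2$ and $W\circ g=W$, but $W$ is irreducible over $V^0=U$.
\end{remark}

\section{Example: modules of Whittaker type}

Let $\mathfrak L$ be a Lie algebra of modes of $V$, so that every $V$--module is an $\mathfrak L$--module and $V$--homomorphisms are $\mathfrak L$--linear. Let $\mathfrak n\subset\mathfrak L$ be a subalgebra such that $\ad x$ is locally nilpotent on $\mathfrak L$ for each $x\in\mathfrak n$. This is the nilpotency property used in \cite[Section 7]{ALPY}. A $V$--module has \emph{Whittaker type} $\lambda:\mathfrak n\to\C$ if it is generated over $\mathfrak L$ by a vector $w\ne0$ with $xw=\lambda(x)w$ for all $x\in\mathfrak n$.

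\begin{corollary}[{\cite[Main Theorem 2]{ALPY}}]\label{cor:whittaker}
Let $g$ have order $p$, and let $W$ be an irreducible $V$--module. If the modules $W\circ g^i$, $0\le i<p$, have pairwise distinct Whittaker types, then $W$ is irreducible over $V^{\langle g\rangle}$.
\end{corollary}

\begin{proof}
In a module of type $\lambda$, for $x\in\mathfrak n$ and $u\in U(\mathfrak L)$, we have
\[
(x-\lambda(x))^kuw=\big((\ad x)^ku\big)w=0\qquad(k\gg0).
\]
So $\lambda(x)$ is the only eigenvalue of $x$, and isomorphic modules have the same type. Theorem \ref{thm:irr} now applies.
\end{proof}

For instance, let $M$ be the Weyl vertex algebra, generated by two fields whose modes have the nonzero brackets $[a(m),a^*(-m)]=1$, $m\in\Z$. Let $g_p$ be the automorphism $a\mapsto\zeta a$, $a^*\mapsto\zeta^{-1}a^*$. For finitely supported sequences $\lambda=(\lambda_m)_{m\ge0}$ and $\mu=(\mu_n)_{n\ge1}$, the $M$--module $M_1(\lambda,\mu)$ is the polynomial ring $\C[a(-n),a^*(-m)\mid n\ge1,\ m\ge0]$, on which the remaining modes act by
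\[
a(m)=\lambda_m+\frac{\partial}{\partial a^*(-m)},\qquad a^*(n)=\mu_n-\frac{\partial}{\partial a(-n)} .
\]
It is irreducible, because a submodule is stable under all multiplications and all partial derivatives. Take $\mathfrak n$ to be the span of these remaining modes. Then $M_1(\lambda,\mu)\circ g_p^i$ has type $(\zeta^i\lambda,\zeta^{-i}\mu)$. If $(\lambda,\mu)\ne0$, these types are distinct for $0\le i<p$, and so $M_1(\lambda,\mu)$ is irreducible over $M^{\langle g_p\rangle}$. This is \cite[Main Theorem 3]{ALPY}.

\end{document}
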